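\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{thm-constr}[theorem]{Theorem-Construction}
\numberwithin{equation}{section}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\xX}{\mathcal{X}}
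\newcommand{\yY}{\mathcal{Y}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\lr}{\longrightarrow}
\newcommand{\virt}{^{\mathrm{vir}}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DTK}{DTK}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spe}{sp}

\title[Good moduli spaces and invariance of DTK invariants]{Deformations of Proper Good Moduli Spaces and the Invariance of Generalized Donaldson--Thomas Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Donaldson--Thomas invariants; good moduli spaces; stability conditions; deformation invariance}
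\subjclass{14D23, 14F08, 14J32, 14N35}

\begin{document}

\begin{abstract}
Savvas attached a generalized Donaldson--Thomas invariant to every nice stability condition on a Calabi--Yau threefold $W_0$. He proved that it is deformation invariant provided the stability condition belongs to a nice family. We remove this proviso.

We show that any finite type open substack of the stack of complexes on $W_0$ with a proper good moduli space extends, \'etale locally on the base of any deformation of $W_0$, to a stack of complexes with a proper relative good moduli space. The intrinsic stabilizer reduction and its virtual cycle extend with it. For a stack of semistable objects, the extension is again an open substack and is unique. It follows that a Bridgeland stability condition on $W_0$ induces one on the very general deformation of $W_0$ with the same invariants.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
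\tableofcontents

\section{Introduction}

\subsection{Brief historical background}
Thomas \cite{Tho} counted stable sheaves on a Calabi--Yau threefold by taking the degree of a virtual cycle. Joyce and Song \cite{JS} allowed strictly semistable sheaves by means of Hall algebras. Kiem, Li and Savvas \cite{KLS} did so by means of a virtual cycle on a Kirwan blowup. In all three theories, the proof of deformation invariance starts from the fact that Geometric Invariant Theory produces projective moduli spaces in families.

Savvas \cite{Sav} carried the construction of \cite{KLS} over to the derived category. For a \emph{nice} stability condition $\sigma$ \cite[Definition~6.2]{Sav}, the stack $\mM$ of $\sigma$-semistable complexes with Chern character $\gamma$ has a proper good moduli space. From it he built a proper Deligne--Mumford stack $\tilde{\mM}^{\bC^\ast}$ with a virtual cycle of dimension zero. The degree $\DTK(\mM)\in\bQ$ of this cycle is the generalized Donaldson--Thomas invariant via Kirwan blowups. A derived interpretation was later given in \cite{HRS}.

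The deformation invariance in \cite[Theorem~6.14]{Sav} is conditional. It assumes a \emph{nice family}: a stability condition on every fiber, such that the semistable objects form an open substack of finite type whose good moduli space is proper over the base. This is verified there for stability of sheaves and, using \cite{BLMNPS}, for the Bridgeland stability conditions of \cite{PT, Li19}.

Many more nice families are known today. Stability conditions exist on all smooth projective varieties \cite{Li26}. Projective families carry a distinguished component of relative stability conditions with proper moduli spaces \cite{LLL}. A mass--Hom bound produces proper moduli spaces for a given family of stability conditions \cite{HLR}. The relative statements here concern stability data defined over the whole family. To our knowledge, they do not say what happens to an arbitrary nice stability condition on one threefold when that threefold is deformed.

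\subsection{Statement of results}
We show that no family of stability conditions is needed, because the moduli stack always deforms. Let $W\to C$ be a smooth, projective family of Calabi--Yau threefolds over a smooth, connected, quasi-projective base, and fix $0\in C$. Write $\Perf(W/C)$ for the stack of nonzero perfect complexes without negative self-extensions on the fibers.

\begin{thmA}
Let $\mM_0\subseteq\Perf(W_0)$ be any open substack of finite type with a proper good moduli space. After replacing $C$ by an \'etale neighbourhood of $0$, the following hold.
\begin{enumerate}
\item \emph{[Theorem-Construction~\ref{extension}]} The stack $\mM_0$ is the fiber over $0$ of a finite type stack $\mM$, \'etale over $\Perf(W/C)$, which has a good moduli space proper over $C$.
\item \emph{[Theorem~\ref{open}]} If $\mM_0$ is the stack of $\sigma$-semistable complexes of Chern character $\gamma$ for a nice stability condition $\sigma$ on $W_0$, then $\mM$ is an open substack of $\Perf(W/C)$. Near $0$, it is the only open substack with the properties in \emph{(1)}.
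\item \emph{[Theorem~\ref{invariance}]} The stabilizer reduction $\tilde{\mM}_0^{\bC^\ast}$, its semi-perfect obstruction theory and its virtual cycle extend to a proper Deligne--Mumford stack over $C$, and
\[
\DTK(\mM_t)=\DTK(\mM_0)\qquad\text{for every }t\in C.
\]
\end{enumerate}
\end{thmA}

Thus the three properties required of the moduli stack of a nice family \cite[Setup~6.12]{Sav} can always be achieved, starting from a single fiber. Theorem~A applies to nice polynomial stability conditions and to nice Bridgeland stability conditions in any component of the stability manifold. By uniqueness, it recovers the moduli stack of a nice family whenever there is one.

In the Bridgeland case we can say what the deformed stacks parametrize.

\begin{thmB}
\leavevmode
\begin{enumerate}
\item \emph{[Theorem~\ref{very general}]} Let $\sigma$ be a Bridgeland stability condition on $W_0$. For all $t$ outside a countable union of closed subsets of $C$ not containing $0$, it induces a Bridgeland stability condition $\sigma_t$ on $W_t$. For each class for which $\sigma$ is nice, so is $\sigma_t$, and the two $\DTK$ invariants agree.
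\item \emph{[Theorem~\ref{openness suffices}]} Suppose a Bridgeland stability condition is given on every fiber, and that semistability of each phase is an open condition on $\Perf(W/C)$. Then the $\DTK$ invariant of a given class and phase is the same on all fibers where it is defined. Neither boundedness nor properness over $C$ is assumed.
\end{enumerate}
\end{thmB}

We fall short of showing that a Bridgeland stability condition extends to \emph{every} fiber in a neighbourhood of $0$. The neighbourhood in Theorem~A depends on $\gamma$. On the exceptional fibers in Theorem~B(1), we do not know that $\mM_t$ is a semistable locus. We also keep the assumption that $\sigma$ is nice on $W_0$, which is what makes its invariant defined.

\subsection{Sketch of the construction and relation to earlier work}
Theorem~A(1) is a statement about Artin stacks. We cover $\mM_0$ by quotient charts of the total space, provided by \cite{AHR}. Away from the central fiber, the affine quotients of these charts need not glue. We discard the identifications between charts which are incompatible with the quotients. What remains is still an equivalence relation, and the quotients glue along it to a Deligne--Mumford stack $N$, in general not separated. This is a variant of the gluing in \cite{AFS, AHLH}.

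We then show that a stack such as $N$, with proper central fiber, has a proper \'etale neighbourhood of that fiber. This is classical for separated schemes. In general we combine the non-separated Chow lemma of \cite{RG} with proper descent of \'etale morphisms.

For Theorem~A(2), we connect any two semistable degenerations of a complex by elementary modifications. Each modification is then spread out over the surface $xy=z$, which underlies the notion of S-completeness in \cite{AHLH}.

For Theorem~B, we lift a stability condition from the special fiber to the generic fiber of a family over $\bC[[z]]$. A deformation theorem of this kind has been announced by Li, Macr\`i, Perry, Stellari and Zhao, and we claim no priority for this step. We include a short proof because we need an exact description of the semistable objects. It follows Langton's method \cite{Lan}, which was adapted to complexes in \cite{AP, BLMNPS}.

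\subsection{Layout of the paper}
The results that we quote are gathered in \S\ref{sec background}. Good moduli spaces are deformed in \S\ref{sec gms}, and stacks of semistable complexes are treated in \S\ref{sec open}. Stability conditions are lifted in \S\ref{sec bridgeland}. The consequences for Donaldson--Thomas invariants are drawn in \S\ref{sec dt}, the only section which uses the Calabi--Yau condition.

\subsection{Notation and conventions}
\begin{itemize}
\item[--] We work over $\bC$. Stacks are quasi-separated, and functors between derived categories are derived. We write $D^b(X)$ for $D^b(\operatorname{Coh}X)$.
\item[--] $C$ is a scheme of finite type with a closed point $0$. A subscript $0$ denotes the fiber over $0$, or over the closed point of a local base. \'Etale neighbourhoods are connected and affine.
\item[--] $R=\bC[[z]]$ and $K=\bC((z))$. The field of Puiseux series $L$ is an algebraic closure of $K$.
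\item[--] An \emph{arc} is a morphism $\Spec R\to C$ sending the closed point to $0$. An arc lifts uniquely to each \'etale neighbourhood of $0$.
\item[--] Bridgeland stability conditions satisfy the support property.
\end{itemize}

\section{Good Moduli Spaces and Stacks of Complexes}\label{sec background}

Here we record what we need about good moduli spaces, \'etale morphisms and the stack of perfect complexes.

\subsection{Good moduli spaces}

\begin{proposition}[\cite{Alp13}, {\cite[Theorem~A.8]{AHLH}}]\label{gms}
Let $\yY$ be an Artin stack of finite type with a good moduli space $q\colon\yY\to Y$.
\begin{enumerate}
\item The space $Y$ is of finite type. The map $q$ is surjective, universally closed and universal for maps to algebraic spaces. Each closed fiber contains exactly one closed point, whose stabilizer is reductive.
\item Good moduli spaces are compatible with base change on $Y$ and with products over an algebraic space. Being a good moduli space is \'etale local on $Y$.
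\item A stack affine over $\yY$ has a good moduli space affine over $Y$.
\item Suppose that $\yY$ has affine diagonal and $Y$ is proper over $C$. Then a $K$-point of $\yY$ lying over an arc extends to an $R$-point, after adjoining a root of $z$.
\end{enumerate}
\end{proposition}

A morphism $\yY'\to\yY$ is \emph{strongly \'etale} if $\yY'\simeq Y'\times_Y\yY$ for an algebraic space $Y'$ \'etale over $Y$. Then $Y'$ is the good moduli space of $\yY'$. An open substack of $\yY$ is \emph{saturated} if it is the preimage of an open subspace of $Y$.

\begin{theorem}[{\cite[Theorems~1.1, 1.2, Propositions~3.2, 4.13]{AHR}}]\label{luna}
\leavevmode
\begin{enumerate}
\item Let $\xX$ be an Artin stack of finite type with affine stabilizers, and let $x\in\xX(\bC)$ have reductive stabilizer $G$. There is an \'etale morphism $[\Spec A/G]\to\xX$ which sends a fixed point to $x$ and is an isomorphism on its stabilizer.
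\item Let $f\colon\yY'\to\yY$ be an \'etale morphism of finite type stacks with affine diagonals and good moduli spaces. Suppose that a closed point $y$ maps to a closed point and that $f$ is an isomorphism on its stabilizer. Then $f$ is strongly \'etale on a saturated open neighbourhood of $y$.
\end{enumerate}
\end{theorem}

\subsection{\'Etale morphisms and properness}

\begin{theorem}[{\cite[XII, 5.5 and 5.9 bis]{SGA4}}]\label{henselian}
Let $P$ be a proper scheme over a noetherian henselian local ring.
\begin{enumerate}
\item If $P'\to P$ is an \'etale algebraic space, every section over $P_0$ extends uniquely to a section over $P$.
\item Every finite \'etale cover of $P_0$ extends to a finite \'etale cover of $P$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[VIII, 9.4]{SGA4}}, \cite{Ryd}]\label{descent}
Proper surjections of noetherian schemes are morphisms of effective descent for \'etale algebraic spaces of finite type.
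\end{theorem}

\subsection{The stack of perfect complexes}
The following weakening of the condition of having affine diagonal suits stacks of complexes.

\begin{definition}[Locally affine diagonal]
An Artin stack $\xX$ over $C$ has locally affine diagonal if its diagonal factors as an affine morphism $\xX\to\dD$ followed by an open immersion $\dD\subseteq\xX\times_C\xX$.
\end{definition}

Such a stack has affine stabilizers, and the property passes to open substacks.

\begin{lemma}\label{perf}
Let $W\to C$ be smooth and projective. Then $\Perf(W/C)$ is an Artin stack, locally of finite type, with locally affine diagonal and connected stabilizers.
\end{lemma}

\begin{proof}
It is an Artin stack locally of finite type by \cite{Lie}. Let $\dD$ consist of the pairs $(E,E')$ with $\Ext^{<0}(E,E')=\Ext^{<0}(E',E)=0$. It is open by semicontinuity, and the diagonal factors through it.

Locally on $\dD$, the complex $\RHom(E,E')$ is a complex of vector bundles in nonnegative degrees. Hence $\Hom(E,E')$ is represented by an affine scheme over $\dD$, and likewise for the other three Hom functors. The isomorphisms form the closed subscheme of mutually inverse pairs in $\Hom(E,E')\times\Hom(E',E)$. Finally, $\Aut(E)$ is open in the vector space $\Hom(E,E)$, so it is connected.
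\end{proof}

\section{Deformations of Proper Good Moduli Spaces}\label{sec gms}

The goal of this section is to extend a proper good moduli space from one fiber to an \'etale neighbourhood of that fiber. We choose charts, glue their quotients, and then make the result proper.

\begin{setup}\label{setup gms}
The base $C$ is affine, and $\xX$ is an Artin stack of finite type over $C$ with locally affine diagonal $\xX\to\dD$. The fiber $\xX_0$ has a proper good moduli space $M_0$.
\end{setup}

\subsection{Quotient charts}

\begin{lemma}\label{charts}
In Setup~\ref{setup gms} there is an \'etale morphism $\Phi\colon\vV\to\xX$, where $\vV$ is of finite type with affine diagonal and an affine good moduli space $V$, such that:
\begin{enumerate}
\item $\Phi_0\colon\vV_0\to\xX_0$ is strongly \'etale and surjective;
\item $\Phi$ is representable and separated;
\item both projections $p_1,p_2\colon\qQ:=\vV\times_\xX\vV\to\vV$ are strongly \'etale on an open neighbourhood of $\qQ_0$.
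\end{enumerate}
\end{lemma}

\begin{proof}
The closed points of $\xX_0\times_{M_0}\xX_0$ have the form $(x,x)$, so this stack maps into $\dD$. It is closed in $\xX_0\times\xX_0$, because $M_0$ is separated. Hence $\xX_0$ has affine diagonal.

For a closed point $x\in\xX_0$, take a chart $[\Spec A/G]\to\xX$ as in Theorem~\ref{luna}(1). Apply Theorem~\ref{luna}(2) to its fiber over $0$. Invariant functions on that fiber lift to $A^G$. So, after inverting an element of $A^G$, the fiber over $0$ is strongly \'etale over $\xX_0$ and its image still contains $x$. Finitely many of these charts cover $\xX_0$. Let $\vV$ be their disjoint union. This gives (1), and therefore
\begin{equation}\label{Q0}
\qQ_0=(V_0\times_{M_0}V_0)\times_{M_0}\xX_0 .
\end{equation}

Let $D\subseteq V\times_CV$ be the set of points whose fibers in $\vV\times_C\vV$ map into $\dD$. It is open, since $\vV\times_C\vV\to V\times_CV$ is closed. By the first paragraph it contains $V_0\times_{M_0}V_0$. It also contains the diagonal of $V$, since the closed points of $\vV\times_V\vV$ have the form $(v,v)$.

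Let $\qQ_D\subseteq\qQ$ be the preimage of $D$. It contains $\qQ_0$ and is affine over the preimage of $D$ in $\vV\times_C\vV$. So it has affine diagonal and a good moduli space $Q_D$ which is affine over $D$.

The diagonal $e\colon\vV\to\qQ$ of $\Phi$ is \'etale and factors through $\qQ_D$. By \eqref{Q0}, it is strongly \'etale over $0$. By Theorem~\ref{luna}(2), we may therefore assume that $e\colon\vV\to\qQ_D$ is strongly \'etale, after inverting a function on $V$ which equals $1$ on $V_0$.

The induced map $V\to Q_D$ is a section of a separated morphism, so it is a closed immersion. Thus $e$ is a closed immersion into $\qQ_D$. It factors through the preimage of the diagonal of $V$, which is closed in $\qQ$ and contained in $\qQ_D$. Hence $e$ is a closed immersion into $\qQ$, which is (2).

Finally, $p_1$ and $p_2$ are strongly \'etale over $0$ by \eqref{Q0}. Theorem~\ref{luna}(2), applied on $\qQ_D$ at the closed points of $\qQ_0$, gives (3).
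\end{proof}

\subsection{Gluing the quotients}
The next observation allows us to pass from $\qQ$ to a smaller equivalence relation.

\begin{lemma}\label{image}
Let $p\colon\qQ\to\vV$ be representable, separated and \'etale. Let $f\colon\tT\to\qQ$ be a morphism such that $p\circ f$ is strongly \'etale. Then the image of $f$ is open and strongly \'etale over $\vV$, and its good moduli space is separated over $V$.
\end{lemma}

\begin{proof}
Write $\tT=T\times_V\vV$ with $T$ \'etale over $V$. The morphism $f$ is \'etale. So its image is open, and is the quotient of $\tT$ by $\tT\times_\qQ\tT$.

The diagonal of $p$ is an open and closed immersion. Hence $\tT\times_\qQ\tT$ is open and closed in
\[
\tT\times_\vV\tT=(T\times_VT)\times_V\vV .
\]
A stack and its good moduli space have the same idempotent functions. So $\tT\times_\qQ\tT$ is the preimage of an open and closed subspace $E\subseteq T\times_VT$. Since good moduli space morphisms are surjective, $E$ is an equivalence relation. The image of $f$ is then $(T/E)\times_V\vV$, and $T/E$ is separated and \'etale over $V$.
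\end{proof}

\begin{proposition}\label{gluing}
In Setup~\ref{setup gms} there are morphisms $\xX\leftarrow\nN\to N$ over $C$ such that:
\begin{enumerate}
\item $\nN\to\xX$ is representable and \'etale, and is an isomorphism over $0$;
\item $N$ is a Deligne--Mumford stack of finite type with separated diagonal, and $N_0=M_0$;
\item there is an \'etale surjection $V\to N$ with $\nN\times_NV=\vV$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\qQ'\subseteq\qQ$ be the union of all open substacks on which both $p_1$ and $p_2$ are strongly \'etale. Apply Lemma~\ref{image} to their disjoint union. It shows that both projections are strongly \'etale on $\qQ'$ itself. By Lemma~\ref{charts}(3), $\qQ'$ contains $\qQ_0$.

We claim that $\qQ'$ is an equivalence relation on $\vV$ over $\xX$. It contains the diagonal and is symmetric. Consider the composition map
\[
c\colon\qQ'\times_{p_2,\vV,p_1}\qQ'\lr\qQ .
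\]
Both $p_1\circ c$ and $p_2\circ c$ are composites of strongly \'etale morphisms. By Lemma~\ref{image}, the image of $c$ lies in $\qQ'$. This proves the claim.

Put $\nN=\vV/\qQ'$. Smooth locally on $\xX$, this is the quotient of an \'etale algebraic space by an open equivalence relation. So $\nN\to\xX$ is representable and \'etale. It is an isomorphism over $0$, because $\Phi_0$ is surjective and $\qQ'_0=\qQ_0$.

Let $Q'$ be the good moduli space of $\qQ'$. It is quasi-compact, separated and \'etale over $V$. The good moduli spaces of the iterated fiber products of $\qQ'$ over $\vV$ are the iterated fiber products of $Q'$ over $V$. By the universal property, $Q'\rightrightarrows V$ is an \'etale groupoid. Put $N=[V/Q']$. Equation~\eqref{Q0} gives $N_0=M_0$.

The morphism of groupoids induces a morphism $\nN\to N$. After base change along the \'etale surjection $\vV\to\nN$, the natural map $\vV\to\nN\times_NV$ becomes $\qQ'\to\vV\times_VQ'$. The latter is an isomorphism, which proves (3).
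\end{proof}

\subsection{Proper neighbourhoods}
Away from $0$, the stack $N$ can fail to be separated or universally closed, and it can have nontrivial stabilizers. One more \'etale morphism removes all three defects.

\begin{proposition}\label{core}
Let $S$ be the spectrum of a noetherian henselian local ring. Let $N$ be a Deligne--Mumford stack of finite type over $S$ with separated diagonal, such that $N_0$ is a proper algebraic space. Then there are a proper algebraic space $M$ over $S$ and an \'etale morphism $M\to N$ which is an isomorphism on closed fibers.
\end{proposition}

\begin{proof}
By a \emph{core} of an $S$-scheme $Y$ we mean an \'etale morphism $P\to Y$ from a proper $S$-scheme which is an isomorphism on closed fibers. The pullback of a core along a proper morphism is a core. If $P$ and $P'$ are cores of $Y$, there is exactly one $Y$-morphism $P\to P'$, by Theorem~\ref{henselian}(1) applied to $P\times_YP'\to P$. Thus cores are unique up to unique isomorphism.

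\smallskip
\emph{Step 1. There is a proper surjection $Y\to N$, where $Y$ is a scheme \'etale over a proper $S$-scheme $\bar Y$.}

By \cite[Th\'eor\`eme~16.6]{LMB} there is a finite surjection from a scheme $Z$ to $N$. We treat the irreducible components of $Z$ separately, so suppose that $Z$ is integral.

Cover $Z$ by finitely many nonempty affine opens $Z_a$, and put $U=\bigcap_aZ_a$. Choose projective compactifications $\bar Z_a$ of the $Z_a$ over $S$. Let $\bar Y$ be the reduced closure of $U$ in $\prod_a\bar Z_a$, with projections $g_a\colon\bar Y\to\bar Z_a$. Let $Y$ be the reduced closure of $U$ in $Z\times_S\bar Y$. Then $Y\to Z$ is proper and surjective.

The graph of $g_a$ is closed and integral, and $U$ is dense in it. Hence the part of $Y$ over $Z_a$ is the graph of $g_a$ restricted to $g_a^{-1}(Z_a)$. So $Y\to\bar Y$ is a local isomorphism.

\smallskip
\emph{Step 2. The scheme $Y$ has a core.}

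The fiber $Y_0$ is proper, because it is proper over $N_0$. So the \'etale morphism $Y_0\to\bar Y_0$ is finite. By Theorem~\ref{henselian}(2) it extends to a finite \'etale morphism $P\to\bar Y$. By Theorem~\ref{henselian}(1), the isomorphism $P_0\simeq Y_0$ extends to a $\bar Y$-morphism $P\to Y$. This morphism is \'etale, so it is a core.

\smallskip
\emph{Step 3. The core descends to $N$.}

The diagonal of $N$ is separated and quasi-finite, so the fiber powers of $Y$ over $N$ are schemes. Their projections to $Y$ are proper. The two pullbacks of $P$ to $Y\times_NY$ are therefore cores, and hence uniquely isomorphic. Uniqueness on $Y\times_NY\times_NY$ gives the cocycle condition.

Apply Theorem~\ref{descent} on an \'etale presentation of $N$. We obtain a representable \'etale morphism of finite type $M\to N$ with $M\times_NY=P$. It is an isomorphism on closed fibers, because its pullback along the surjection $Y_0\to N_0$ is one.

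The morphism $P\to M$ is proper and surjective, so $M$ is universally closed over $S$. The diagonal of $M$ is separated and of finite type. Its pullback along the proper surjection $P\times_SP\to M\times_SM$ is the morphism of proper $S$-schemes $P\times_MP\to P\times_SP$. So the diagonal is universally closed, and $M$ is a proper Deligne--Mumford stack.

The inertia of $M$ is now finite and unramified. Hence the points with nontrivial stabilizer form a closed subset. This subset misses $M_0$, so by properness it is empty. Thus $M$ is an algebraic space.
\end{proof}

Putting the two propositions together gives the general extension theorem.

\begin{thm-constr}\label{extension}
Let $\xX$ be an Artin stack, locally of finite type over $C$, with locally affine diagonal. Let $\mM_0\subseteq\xX_0$ be an open substack of finite type with a proper good moduli space. After replacing $C$ by an \'etale neighbourhood of $0$, there is a representable \'etale morphism
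\[
j\colon\mM\lr\xX
\]
with the following properties. Its fiber over $0$ is the inclusion of $\mM_0$. The stack $\mM$ is of finite type, has affine diagonal, and has a good moduli space $M$ which is proper over $C$.
\end{thm-constr}

\begin{proof}
We may assume that $C$ is affine. Remove the closed substack $\xX_0\setminus\mM_0$ from $\xX$, and pass to a quasi-compact open substack containing $\mM_0$. We are then in Setup~\ref{setup gms}, and Proposition~\ref{gluing} gives $\xX\leftarrow\nN\to N$.

Apply Proposition~\ref{core} to $N$ over the henselization of $C$ at $0$. All the data are of finite presentation. So, over an \'etale neighbourhood of $0$, there are a proper algebraic space $M$ and an \'etale morphism $M\to N$ which is an isomorphism over $0$.

Put $\mM=\nN\times_NM$. \'Etale locally on $M$, the morphism $\mM\to M$ is a base change of $\vV\to V$. It is therefore a good moduli space morphism of finite type with affine diagonal. Since $M$ is separated, $\mM$ has affine diagonal.
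\end{proof}

\begin{remark}
In this generality $j$ cannot be made an open immersion. Let $\xX$ be the line with doubled origin over $C=\mathbb{A}^1$, and let $\mM_0$ consist of both origins. Then $\mM$ is a disjoint union of two lines.
\end{remark}

\section{Moduli Stacks of Semistable Complexes}\label{sec open}

We now show that $j$ is an open immersion when $\mM_0$ comes from a stability condition.

\begin{setup}\label{setup open}
The morphism $W\to C$ is smooth and projective, and $\mM_0\subseteq\Perf(W_0)$ is an open substack of finite type with a proper good moduli space. There are a heart $\aA\subset D^b(W_0)$ and a full subcategory $\pP\subseteq\aA$, closed under kernels, cokernels and extensions, such that $\mM_0(\bC)$ consists of the objects of $\pP$ with Chern character $\gamma\neq0$.
\end{setup}

\begin{remark}
A stability condition in the sense of \cite[Definition~6.1]{Sav} comes with a heart $\aA$ and an additive function $p_\gamma$ with values in a totally ordered group. Let $\pP$ consist of the objects $E$ with $p_\gamma(E)=0$ and $p_\gamma(F)\leq0$ for all $F\subseteq E$. By the usual see-saw argument, $\pP$ is closed under kernels, cokernels and extensions. When the stability condition is nice, the good moduli space is provided by \cite[Theorem~6.4]{Sav}. In the Bridgeland case, one may take for $\pP$ the semistable objects of one phase.
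\end{remark}

\subsection{Elementary modifications}
Let $i\colon H\to X$ be a principal Cartier divisor in a regular scheme, and let $E\in D^b(X)$. Suppose we are given an exact triangle $A\xrightarrow{a}i^\ast E\to B$ in $D^b(H)$. The \emph{elementary modification} of $E$ along $B$ is defined by the exact triangle
\[
E^\flat\xrightarrow{\ h\ }E\lr i_\ast B .
\]
There is an exact triangle $B[1]\to i^\ast i_\ast B\to B$. The octahedral axiom for $i^\ast E\to i^\ast i_\ast B\to B$ therefore gives an exact triangle
\begin{equation}\label{flip}
B\lr i^\ast E^\flat\xrightarrow{\ b\ }A\lr B[1],\qquad\text{with } i^\ast h=a\circ b .
\end{equation}

In Setup~\ref{setup open}, put $\xX=\Perf(W/C)$. By Lemma~\ref{perf} we may fix $j\colon\mM\to\xX$ as in Theorem-Construction~\ref{extension}. Fix also an arc.

Call $E\in D^b(W_R)$ \emph{admissible} if $E_0\in\mM_0$. By Theorem~\ref{henselian}(1), such an $E$ has a unique lift $\tilde E\in\mM(R)$. For admissible $E$ and $E'$, we say that an isomorphism $E_K\to E'_K$ \emph{lifts} if it is the image under $j$ of an isomorphism $\tilde E_K\to\tilde E'_K$.

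Every automorphism of $E_K$ lifts. Indeed, $j$ is representable and \'etale, so $\Aut(\tilde E_K)$ is an open subgroup scheme of the connected group $\Aut(E_K)$.

\begin{lemma}\label{one step}
Let $E$ be admissible and let $0\to A\to E_0\to B\to0$ be exact in $\pP$. Then the elementary modification $E^\flat$ along $B$ is admissible, and $h_K\colon E^\flat_K\to E_K$ lifts.
\end{lemma}

\begin{proof}
Admissibility follows from \eqref{flip}. Consider the regular scheme
\[
Y=\Spec R[x,y]/(xy-z).
\]
Its closed fiber $Y_0$ is the connected curve $xy=0$. The divisor $x=0$ in $W_Y$ is $W_0\times\mathbb{A}^1$. Let $\fF\to E_Y$ be the elementary modification along the pullback of $B$ to this divisor.

Where $x\neq0$, and in particular over $Y_K$, we have $\fF\simeq E_Y$. By \eqref{flip}, the fibers of $\fF$ at the closed points with $x=0$ are extensions of $A$ by $B$. So $\fF$ defines a morphism $Y\to\xX$ which sends $Y_0$ into $\mM_0$.

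Consider the two sections of $Y$ over $R$ given by $(x,y)=(1,z)$ and $(x,y)=(z,1)$. The morphism $\fF\to E_Y$ restricts to the identity of $E$ on the first and to $h$ on the second.

The algebraic space $Y'=Y\times_\xX\mM$ is \'etale and of finite type over $Y$, with $Y'_0=Y_0$. It is regular, so the connected component $Y''$ containing $Y_0$ is irreducible. The lifts $\tilde E$ and $\tilde E^\flat$ are lifts of our two sections to $Y'$. They meet $Y_0$, so both lie in $Y''$.

Over $K$, the isomorphism $\fF\simeq E_Y$ gives
\[
Y'_K=Y_K\times_KF,\qquad\text{where } F=\Spec K\times_{E_K,\xX}\mM
\]
is a finite \'etale $K$-scheme. Since $Y''_K$ is irreducible, it maps to a single point of $F$. So the two lifts define the same $K$-point of $F$. This says exactly that $h_K$ lifts.
\end{proof}

\begin{lemma}\label{all steps}
If $E$ and $E'$ are admissible, every isomorphism $E_K\to E'_K$ lifts.
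\end{lemma}

\begin{proof}
For admissible $E$ and $E'$ there is an exact sequence
\begin{equation}\label{hom}
0=\Ext^{-1}(E_0,E'_0)\to\Hom(E,E')\xrightarrow{z}\Hom(E,E')\to\Hom(E_0,E'_0).
\end{equation}
So $\Hom(E,E')$ is a lattice in $\Hom(E_K,E'_K)$. Since scalars lift, we may assume that the given isomorphism is $f_K$, where $f\colon E\to E'$ and $f'\colon E'\to E$ satisfy $f'f=z^k$ and $ff'=z^k$.

We argue by induction on $k$. If $k=0$, then $f$ is an isomorphism over $R$, and it lifts by the uniqueness of $\tilde E$.

Let $k>0$. Let $A$ be the image of $f_0$ and $B$ its cokernel. Both lie in $\pP$. Let $h\colon E''\to E'$ be the elementary modification along $B$. The composite $E\to E'\to i_\ast B$ vanishes, so $f=hf_1$ for some $f_1\colon E\to E''$.

Since $f'_0f_0=0$, the map $f'_0$ vanishes on $A$. By \eqref{flip} we get $(f'h)_0=0$. By \eqref{hom}, $f'h=zf_1'$ for some $f'_1\colon E''\to E$. Then $f'_1f_1=z^{k-1}$ and $f_1f'_1=z^{k-1}$, as can be checked over $K$.

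By induction $(f_1)_K$ lifts, and by Lemma~\ref{one step} so does $h_K$. Hence $f_K$ lifts.
\end{proof}

\subsection{The deformed moduli stack}

\begin{theorem}\label{open}
In Setup~\ref{setup open}, after replacing $C$ by an \'etale neighbourhood of $0$, there is an open substack $\mM\subseteq\Perf(W/C)$ with fiber $\mM_0$ over $0$, such that:
\begin{enumerate}
\item $\mM$ is of finite type, has affine diagonal, and has a good moduli space proper over $C$;
\item for every arc, an object $F\in D^b(W_L)$ lies in $\mM(L)$ if and only if, after adjoining a root of $z$, it has the form $E_L$ with $E$ admissible.
\end{enumerate}
Any two open substacks with fiber $\mM_0$ which satisfy \emph{(1)} agree over a Zariski neighbourhood of $0$.
\end{theorem}

\begin{proof}
The diagonal of $j$ is an open immersion. Let $\zZ\subseteq\mM\times_\xX\mM$ be its complement. It is of finite type, so its image in $C$ is constructible.

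Suppose that $0$ lies in the closure of this image. Since $\zZ_0=\emptyset$, there is a curve through $0$ whose generic point lies in the image. Hence there are an arc and a $K$-point of $\zZ$ lying over it. This point consists of two objects of $\mM(K)$ and an isomorphism between their images in $\xX$ which does not come from $\mM$. By Proposition~\ref{gms}(4), both objects extend to $\mM(R)$ after adjoining a root of $z$. This contradicts Lemma~\ref{all steps}.

So $\zZ$ is empty after shrinking $C$. Then $j$ is an \'etale monomorphism, that is, an open immersion. This proves (1). In (2), one implication is Proposition~\ref{gms}(4), and the other is the openness of $\mM$.

Let $\mM'$ be another such substack. Then $\mM\setminus\mM'$ is closed in $\mM$ and has empty fiber over $0$. Its image in $C$ is closed, because $\mM\to C$ is universally closed. The same holds for $\mM'\setminus\mM$. The two substacks agree away from these two images.
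\end{proof}

\section{Bridgeland Stability on the Generic Fiber}\label{sec bridgeland}

In this section $X$ is smooth and projective over $R$, with closed fiber $i\colon X_0\to X$. We fix a stability condition $\sigma=(Z,\pP)$ on $D^b(X_0)$ in the sense of \cite{Bri}, and construct one on $D^b(X_L)$. No niceness is needed here.

\subsection{Mass}
The central charge $Z$ factors through a map $v\colon K(X_0)\to\Lambda$ to a lattice of finite rank. The support property says that $\|v(F)\|\leq c\,|Z(F)|$ for a constant $c$ and all semistable $F$.

The \emph{mass} of an object $F$ is $m(F)=\sum_a|Z(F_a)|$, the sum being over its Harder--Narasimhan (HN) factors. By the support property, $m$ takes only finitely many values below any given bound.

The first assertion of the next lemma is due to Ikeda \cite{Ike}.

\begin{lemma}\label{mass}
Let $B\to F\to A\xrightarrow{u}B[1]$ be an exact triangle. Then $m(F)\leq m(A)+m(B)$. The inequality is strict if $u\neq0$, $A\in\pP(>\phi)$ and $B\in\pP(<\phi)$ for some $\phi$.
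\end{lemma}

\begin{proof}
For $\psi\in\bR$, let $H^n_\psi$ denote cohomology with respect to the heart $\pP(\psi,\psi+1]$. The function $\operatorname{Im}(e^{-\sqrt{-1}\pi\psi}Z)$ is additive and nonnegative on this heart. Let $r_\psi(F)$ be the sum of its values on all the $H^n_\psi(F)$. If $F_a$ has phase $\phi_a$, then
\[
r_\psi(F)=\sum_a|Z(F_a)|\cdot|\sin\pi(\phi_a-\psi)| .
\]
So $r_\psi(F)$ is continuous and $1$-periodic in $\psi$, and $m(F)=\frac{\pi}{2}\int_0^1r_\psi(F)\,d\psi$. The long exact sequence of cohomology gives
\[
r_\psi(F)=r_\psi(A)+r_\psi(B)-2\sum_nr_\psi\big(\im H^n_\psi(u)\big).
\]
Integrating proves the inequality.

Under the additional hypotheses, $H^n_\phi(A)=0$ for $n>0$ and $H^n_\phi(B[1])=0$ for $n<0$. Hence $H^0_\phi(u)\neq0$. Its image is a nonzero subobject of an object of $\pP(<\phi+1)$, so $r_\phi$ is positive on it. By continuity in $\psi$, the inequality is strict.
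\end{proof}

\subsection{Lifting Harder--Narasimhan filtrations}
Call $E\in D^b(X)$ \emph{minimal} if $m(E_0)\leq m(E'_0)$ for every $E'\in D^b(X)$ with $E'_K\simeq E_K$. Every object of $D^b(X_K)$ extends to $X$. Since the set of masses is discrete, it has a minimal extension.

\begin{proposition}\label{lift HN}
If $E$ is minimal, the HN filtration of $E_0$ lifts to a filtration of $E$ in $D^b(X)$.
\end{proposition}

\begin{proof}
We use induction on the number of HN factors of $E_0$, and may assume there are at least two. Choose $\phi$ strictly between two consecutive phases. Let $A\xrightarrow{a_0}E_0\to B$ be the triangle with $A\in\pP(>\phi)$ and $B\in\pP(<\phi)$. Note that $m(E_0)=m(A)+m(B)$.

Put $E^0=E$. Given $E^k$ with a triangle $A\xrightarrow{a_k}E^k_0\to B$, let $E^{k+1}\to E^k$ be the elementary modification along $B$. By \eqref{flip} there is a triangle
\[
B\lr E^{k+1}_0\xrightarrow{\ b_k\ }A\xrightarrow{\ u\ }B[1].
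\]
Minimality and Lemma~\ref{mass} force $u=0$. Let $a_{k+1}$ be a section of $b_k$. Its cone is $B$, so the process continues. The transition map $E^{k+1}_0\to E^k_0$ is $a_kb_k$, and $b_ka_{k+1}=\mathrm{id}_A$.

Let $\tilde A$ be the homotopy limit of the $E^k$, formed in the unbounded derived category of quasi-coherent sheaves on $X$. The functor $i^\ast\simeq i^![1]$ is a right adjoint, so $i^\ast\tilde A$ is the homotopy limit of the $E^k_0$. By the two identities above, this inverse system is pro-isomorphic to the constant system $A$. Thus $i^\ast\tilde A\simeq A$, and the map $\tilde A\to E$ restricts to $a_0$.

We claim that $\tilde A\in D^b(X)$. Let $G$ be a vector bundle on $X$. The complex $\RHom(G,\tilde A)$ is a homotopy limit of perfect complexes of $R$-modules, so it is derived $z$-complete. Its reduction modulo $z$ is $\RHom(G_0,A)$, which has finite total dimension. By the derived Nakayama lemma, it is a perfect complex of $R$-modules.

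Now embed $X$ in $\bP^n_R$. Beilinson's resolution of the diagonal expresses the pushforward of $\tilde A$ as a finite extension of shifts of the complexes
\[
R\Gamma\big(X,\tilde A\otimes\Omega^l_{\bP^n}(l)|_X\big)\otimes_R\oO(-l),\qquad 0\leq l\leq n.
\]
These are perfect, which proves the claim.

Let $\tilde B$ be the cone of $\tilde A\to E$, so that $\tilde B_0\simeq B$. It remains to see that $\tilde A$ and $\tilde B$ are minimal, for then the induction hypothesis applies to both.

Let $A'$ and $B'$ be any extensions of $\tilde A_K$ and $\tilde B_K$ to $X$. After multiplication by a power of $z$, the connecting map $\tilde B_K\to\tilde A_K[1]$ extends to a map $B'\to A'[1]$. Its fiber is an extension of $E_K$ to $X$. By minimality and Lemma~\ref{mass},
\[
m(A)+m(B)=m(E_0)\leq m(A'_0)+m(B'_0).
\]
Taking $B'=\tilde B$ shows that $\tilde A$ is minimal, and taking $A'=\tilde A$ shows that $\tilde B$ is.
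\end{proof}

A \emph{model} of $F\in D^b(X_L)$ is a complex $E$, defined over $\bC[[z^{1/n}]]$ for some $n$, with $E_L\simeq F$. Models exist. Since $i^\ast i_\ast=0$ in $K$-theory, the rule $[F]\mapsto[E_0]$ gives the usual specialization homomorphism $\spe\colon K(X_L)\to K(X_0)$.

\begin{thm-constr}\label{generic stability}
Let $\pP_L(\phi)\subset D^b(X_L)$ consist of the objects which have a model $E$ with $E_0\in\pP(\phi)$. Then $\sigma_L=(Z\circ\spe,\pP_L)$ is a stability condition. It satisfies the support property for $v\circ\spe$, with the same constant as $\sigma$.
\end{thm-constr}

\begin{proof}
Compatibility with shifts and with the central charge is immediate, and so is the support property. Let $E$ and $E'$ be models with $E_0\in\pP(\phi)$ and $E'_0\in\pP(\phi')$, where $\phi>\phi'$. Then $\Hom(E_0,E'_0)=0$, so $\Hom(E_L,E'_L)=0$ by semicontinuity. Finally, every object of $D^b(X_L)$ is defined over some $\bC((z^{1/n}))$. Proposition~\ref{lift HN}, applied to a minimal extension, gives its HN filtration.
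\end{proof}

\section{Deformation Invariance of Donaldson--Thomas Invariants}\label{sec dt}

From now on $W\to C$ is a smooth, projective family of Calabi--Yau threefolds, and $C$ is smooth, connected and quasi-projective.

\subsection{The relative virtual cycle}
We use the relative construction of \cite{Sav}, which builds on \cite[\S7]{KLS}, in the following form.

\begin{theorem}[{\cite[Theorem~6.14 and its proof]{Sav}}]\label{savvas}
Let $\mM\to C$ be an Artin stack of finite type with affine diagonal and with a good moduli space proper over $C$. Suppose that $\mM$ has a $\bG_m$-$2$-structure, that is, a central $\bG_m$ in its inertia. Suppose also that it is the truncation of a $(-1)$-shifted symplectic derived Artin stack over $C$.

Then its $\bC^\ast$-rigidified intrinsic stabilizer reduction $\tilde{\mM}^{\bC^\ast}$ is a Deligne--Mumford stack, proper over $C$, with a relative semi-perfect obstruction theory. Its fiber over $t$ is $\tilde{\mM}_t^{\bC^\ast}$, with its own obstruction theory, and
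\[
i_t^![\tilde{\mM}^{\bC^\ast}]\virt=[\tilde{\mM}_t^{\bC^\ast}]\virt\in A_0(\tilde{\mM}_t^{\bC^\ast}),
\]
where $i_t$ is the inclusion of $t$ in $C$.
\end{theorem}

In \cite{Sav} this is stated for the moduli stack of a nice family. The stability conditions enter the proof there only by supplying the properties of $\mM$ listed above.

\begin{theorem}\label{invariance}
Let $\mM_0\subseteq\Perf(W_0)$ be an open substack of finite type with a proper good moduli space. Let $\mM$ be its extension from Theorem-Construction~\ref{extension}. Over a small enough \'etale neighbourhood of $0$, the conclusions of Theorem~\ref{savvas} hold for $\mM$. In particular, $\DTK(\mM_t)=\DTK(\mM_0)$ for every point $t$ of this neighbourhood.
\end{theorem}

\begin{proof}
Shrink $C$ so that $\omega_{W/C}$ is trivial. By \cite{PTVV}, $\Perf(W/C)$ is then the truncation of a $(-1)$-shifted symplectic derived stack over $C$. The \'etale morphism $j$ lifts uniquely to this derived stack, and the symplectic form pulls back along the lift.

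Since $j$ is representable and \'etale and $\Perf(W/C)$ has connected stabilizers, $j$ induces an isomorphism on inertia. So the scalar automorphisms give a $\bG_m$-$2$-structure on $\mM$.

The other hypotheses of Theorem~\ref{savvas} are part of Theorem-Construction~\ref{extension}. The last assertion is conservation of number over a connected base.
\end{proof}

Together with Theorem~\ref{open}, this proves Theorem~A.

\subsection{Bridgeland stability conditions}
Let $\Gamma_t\subset H^\ast(W_t,\bQ)$ be the lattice of Chern characters of complexes on $W_t$. We consider stability conditions $\sigma$ for which $v$ factors through this lattice.

Let $\gamma\neq0$ and $\phi\in\bR$. We say that $\sigma$ is \emph{nice for $(\gamma,\phi)$} if the semistable objects of Chern character $\gamma$ and phase $\phi$ form an open substack of finite type with a proper good moduli space. In that case we write $\DTK_\sigma(\gamma,\phi)$ for the invariant of this substack.

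\begin{theorem}\label{very general}
Let $\sigma=(Z,\pP)$ be a stability condition on $W_0$. There is a countable union of closed subsets of $C$, none containing $0$, such that for each $t$ outside it there are an injection $\spe\colon\Gamma_t\to\Gamma_0$ and a stability condition $\sigma_t$ on $W_t$ with central charge $Z\circ\spe$. Whenever $\sigma$ is nice for $(\gamma,\phi)$, the following hold.
\begin{enumerate}
\item If $\gamma=\spe(\gamma')$, then $\sigma_t$ is nice for $(\gamma',\phi)$, and
\[
\DTK_{\sigma_t}(\gamma',\phi)=\DTK_\sigma(\gamma,\phi).
\]
\item If $\gamma$ is not in the image of $\spe$, then $\DTK_\sigma(\gamma,\phi)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are no semistable objects unless $Z(\gamma)\in\bR_{>0}e^{\sqrt{-1}\pi\phi}$. So we need only consider countably many pairs $\alpha=(\gamma,\phi)$ for which $\sigma$ is nice. For each of them, Theorems~\ref{open} and~\ref{invariance} give an \'etale neighbourhood $C^\alpha$ of $0$ and an open substack $\mM^\alpha$ over it.

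Choose a countable algebraically closed field $k\subset\bC$ over which $W\to C$, the point $0$, all the pointed schemes $C^\alpha$ and all the $\mM^\alpha$ are defined. We exclude the countably many closed subvarieties of $C$ which are defined over $k$ and do not contain $0$.

Let $t$ be a remaining point, and let $T\subseteq C_k$ be the smallest closed $k$-subvariety containing it. Then $0\in T$. Choose an arc whose generic point maps to the generic point of $T$. To obtain one, take a point above $0$ on a resolution of $T$, and send local parameters to algebraically independent elements of $z\bC[[z]]$.

The arc and the point $t$ embed the countable field $k(T)$ in $L$ and in $\bC$ respectively. Both fields are algebraically closed and have the cardinality of the continuum. So there is an isomorphism $\tau\colon L\to\bC$ over $k(T)$. It induces an isomorphism of schemes $W_L\simeq W_t$. Let $\sigma_t$ be the transport along it of the stability condition $\sigma_L$ of Theorem-Construction~\ref{generic stability}.

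By smooth and proper base change, $W_L$ and $W_0$ have isomorphic $\ell$-adic cohomology, compatibly with Chern characters and specialization. Hence a class in $K(W_t)=K(W_L)$ has zero Chern character if and only if its specialization does. This gives the injection $\spe\colon\Gamma_t\to\Gamma_0$.

The arc lifts to each $C^\alpha$. Under $\tau$, its generic point becomes a point $t^\alpha\in C^\alpha(\bC)$ lying over $t$. By Theorem~\ref{open}(2), the fiber $\mM^\alpha_{t^\alpha}$ consists exactly of the $\sigma_t$-semistable objects $F$ of phase $\phi$ with $\spe(\ch F)=\gamma$. This fiber is open, of finite type, and has a proper good moduli space. By Theorem~\ref{invariance}, its invariant is $\DTK_\sigma(\gamma,\phi)$. This proves (1). In case (2) the fiber is empty, so its invariant is zero.
\end{proof}

Our last result is global on the base. It shows that, of the three conditions imposed on a nice family, openness is enough for invariance, provided it holds for all classes.

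\begin{theorem}\label{openness suffices}
For each $t\in C(\bC)$, let $\sigma_t$ be a stability condition on $W_t$. Assume that for every $\phi$ there is an open substack $\sS^\phi\subseteq\Perf(W/C)$ whose $\bC$-points over $t$ are the $\sigma_t$-semistable objects of phase $\phi$. Let $\gamma$ be a nonzero flat section of the local system $H^\ast(W_t,\bQ)$, and fix $\phi$. Then $\DTK_{\sigma_t}(\gamma_t,\phi)$ takes the same value at all points $t$ for which $\sigma_t$ is nice for $(\gamma_t,\phi)$.
\end{theorem}

\begin{proof}
Let $0$ be such a point. Let $\mM$ be the open substack given by Theorems~\ref{open} and~\ref{invariance}, over an \'etale neighbourhood $C'$. Choose an arc whose generic point maps to the generic point of $C$, and let $\sigma_L$ be the stability condition induced by $\sigma_0$. We claim that
\[
\sS^\psi(L)=\pP_L(\psi)\setminus\{0\}\qquad\text{for every }\psi .
\]
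The inclusion $\supseteq$ holds because $\sS^\psi$ is open.

For the converse, let $\psi_1>\psi_2$. The locus in $\sS^{\psi_1}\times_C\sS^{\psi_2}$ where $\Hom(F_1,F_2)\neq0$ is closed and has no $\bC$-points, so it is empty. Now let $F\in\sS^\psi(L)$, and let $\psi^+$ and $\psi^-$ be its extreme phases for $\sigma_L$. Its first HN factor lies in $\sS^{\psi^+}(L)$ and has a nonzero map to $F$. Hence $\psi^+\leq\psi$. In the same way $\psi^-\geq\psi$. This proves the claim.

Let $\sS\subseteq\sS^\phi$ be the open and closed substack where the Chern character is $\gamma$. By the claim and Theorem~\ref{open}(2), $\mM$ and $\sS\times_CC'$ have the same generic fiber. In particular, the generic fiber of $\sS$ is quasi-compact. Fix a quasi-compact open substack $\uU\subseteq\sS$ containing it. This choice can be made independently of the point $0$.

The substacks $\mM$ and $\uU\times_CC'$ are of finite type and have the same generic fiber. So they agree over a dense open subset of $C'$. By Theorem~\ref{invariance},
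\[
\DTK_{\sigma_0}(\gamma_0,\phi)=\DTK(\uU_t)
\]
for all $t$ in a dense open subset of $C$. Any two dense open subsets of $C$ meet, so the left-hand side does not depend on the point $0$.
\end{proof}

\end{document}
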